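\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tg}{\mathtt{g}}
\newcommand{\tk}{\mathtt{k}}
\newcommand{\la}{\underline{\alpha}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Attraction to a subset of a smooth boundary\\ for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kyprianou, Palau and Saizmaa conditioned an isotropic stable process to converge to a patch of the unit sphere, from the inside or from the outside. We study both conditionings in $C^{1,\beta}$ domains with compact boundary, for arbitrary targets. The process may be any isotropic L\'evy process that is not compound Poisson, or any member of a large class of anisotropic and non-symmetric processes. We factorise the law of the point of closest reach to the boundary and deduce a necessary and sufficient condition for the conditioned laws to converge. For isotropic processes with jumps in $C^{1,1}$ domains, the condition holds for every patch of positive area. For two-sided strictly stable processes, the conditioning from the inside converges for all such patches if and only if the process is symmetric.
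\end{abstract}

\section{Introduction}

Consider a L\'evy process $X=(X_t,t\ge0)$ in $\R^d$, $d\ge2$, with probabilities $(\p_x,x\in\R^d)$, L\'evy measure $\Pi$ and characteristic exponent $\Psi$. We abbreviate $\p_0$ to $\p$, and a hat marks objects that belong to $-X$. Fix $\beta\in(0,1]$, which will measure the smoothness of the boundary. Throughout, we assume \emph{one} of the following.

\begin{itemize}
\item[{\bf (I)}] $X$ is isotropic and $\Psi$ is unbounded, that is, $X$ is not compound Poisson.
\item[{\bf (A)}] There are $0<\la\le\ua<(1+\beta)\la$ and $c,C,p>0$ such that
\[
c|\xi|^{\la}\le \operatorname{Re}\Psi(\xi)\le|\Psi(\xi)|\le C|\xi|^{\ua},\qquad |\xi|\ge1,
\]
and
\begin{equation}\label{pos}
\p(\ip{X_t}{\theta}>0)\ge p,\qquad 0<t\le1,\ \theta\in\mathbb S^{d-1}.
\end{equation}
\end{itemize}
Hypothesis (I) involves no scaling or unimodality. In (A), the L\'evy measure may be singular and the order of the process may depend on the direction. The bound \eqref{pos} is automatic under symmetry.

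\smallskip

For the isotropic $\alpha$-stable process, Theorem 1 of Kyprianou, Palau and Saizmaa \cite{KPS} treats a set $\sS\subseteq\mathbb S^{d-1}$ which is a singleton, or closed and of positive area. The point where the path comes nearest to the sphere before crossing it is forced towards $\sS$. The limit is the Doob transform by
\begin{equation}\label{HS}
H_\sS(x)=\big||x|^2-1\big|^{\alpha/2}\int_\sS|x-y|^{-d}\sigma(\dd y),
\end{equation}
where $\sigma$ is surface measure, or a point mass if $\sS$ is a singleton. The proof starts from explicit identities in \cite{Deep3}. The closing section of \cite{KPS} raises the problem of more general processes and domains.

\smallskip

Here we replace those identities by a factorisation which needs neither self-similarity nor a sphere (Theorem \ref{law}). It leads to an exact criterion for the existence of the conditioned process, whatever the target (Theorem \ref{main}). The theorem of \cite{KPS} then extends to every process with jumps that satisfies (I), in $C^{1,1}$ domains (Theorem \ref{iso}). One might hope that isotropy can simply be dropped. This is false already for stable processes in a ball, and Theorem \ref{stable} determines when it fails.

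\smallskip

The subject goes back to Doob \cite{Doob}. Conditionings of stable processes in the spirit of \cite{KPS} are known for an interval \cite{DW}, the apex of a cone \cite{cone}, a hyperplane \cite{KMP}, and a sphere approached from both sides \cite{KKPS}. Splitting a path at a minimum is an idea of Williams and Millar \cite{Millar}; see \cite{IT} for directional minima of L\'evy processes and \cite{KMoR} for radial minima of self-similar processes. Theorem \ref{law} is a probabilistic relative of Hadamard's variational formula, obtained for the Green function of the fractional Laplacian in \cite{DS}. For Martin kernels of jump processes see \cite{JK}. Boundary decay is described through one-dimensional renewal functions in \cite{BGR}, and through half-line solutions in \cite{GRO}. That its exponent depends on the normal for non-symmetric stable processes was shown in \cite{Jus,DRSV}. We prove directly the boundary estimates that we use.

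\section{Attraction towards $\sS$}

Let $D=\{\phi>0\}$ be connected, with non-empty boundary, where $\phi:\R^d\to\R$ is Lipschitz. Suppose that, for some $r_0\in(0,1]$, the set $\{|\phi|\le3r_0\}$ is compact and that near it $\phi$ is $C^{1,\beta}$ with $\nabla\phi\ne0$. Put $n=\nabla\phi/|\nabla\phi|$, which is the inward normal on $\partial D$. There is an $L$ such that
\begin{equation}\label{taylor}
\left|\frac{\phi(y+v)-\phi(y)}{|\nabla\phi(y)|}-\ip{v}{n(y)}\right|\le L|v|^{1+\beta},\qquad |\phi(y)|\le3r_0,\ v\in\R^d.
\end{equation}
Every $C^{1,\beta}$ domain with compact boundary has such a description. By the \emph{$C^{1,1}$ setting} we mean that $\beta=1$ and $\phi$ is the signed distance to $\partial D$. Either $D$ or its complement is bounded. \emph{If $D$ is unbounded we assume that $X$ is transient}, as it always is when $d\ge3$.

Write $D_r=\{\phi>r\}$, $\tau_r=\inf\{t\ge0:X_t\notin D_r\}$ and $\tau=\tau_0$. The process killed at $\tau_r$ has semigroup $P^r_t$, Green operator $G_r$ and $1$-resolvent $U_r$. The natural filtration is $(\mathcal F_t,t\ge0)$, the lifetime of a killed path is $\tk$, and $\ee_\lambda$ is an independent exponential time of rate $\lambda$.

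\smallskip

When $\inf_{t<\tau}\phi(X_t)$ lies in $(0,r_0)$, it is almost surely attained at a single time $\tg$ (Lemma \ref{paths}). We call $Z=X_\tg$ the \emph{point of closest reach}; events involving $Z$ include the requirement that it be defined. A \emph{target} is any family of Borel sets $A_\varepsilon\subseteq\{0<\phi<r_0\}$ with $\sup_{A_\varepsilon}\phi\to0$ as $\varepsilon\to0$. The main example, in the $C^{1,1}$ setting, is
\begin{equation}\label{patch}
A_\varepsilon=\{y+rn(y):y\in\sS,\ 0<r<\varepsilon\},\qquad \sS\subseteq\partial D\text{ Borel},\quad \sigma(\sS)>0.
\end{equation}
Let $E^\wedge$ be the sure event and, for unbounded $D$, let $E^\vee=\{\tau=\infty\}$. We condition on
\[
C^\bullet_\varepsilon=\{Z\in A_\varepsilon\}\cap E^\bullet,\qquad \bullet\in\{\wedge,\vee\}.
\]
The events of \cite{KPS} are $C_\varepsilon^\wedge$ for the ball and $C_\varepsilon^\vee$ for its exterior.

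\smallskip

The yardstick for boundary decay is survival in a half-space. For $\theta\in\mathbb S^{d-1}$, $s>0$, and $y\in D_r$ near $\partial D$, let
\[
V_\theta(s)=\p\Big(\inf_{t\le \ee_1}\ip{X_t}{\theta}>-s\Big),\qquad
V(y,r)=V_{n(y)}\Big(\frac{\phi(y)-r}{|\nabla\phi(y)|}\Big).
\]
Thus $\hat V(y,r)$ has $-n(y)$ in place of $n(y)$. For $z$ in the collar $\mathcal C=\{0\le\phi\le r_0\}$ and $r=\phi(z)$, define
\begin{gather}
\int f(x)K(x,z)\,\dd x=\lim_{D_r\ni y\to z}\frac{\hat G_rf(y)}{\hat V(y,r)},\label{K}\\
w^\vee(z)=\lim_{D_r\ni y\to z}\frac{\p_y(\tau_r=\infty)}{V(y,r)},\qquad
w^\wedge(z)=\lim_{D_r\ni y\to z}\frac{\p_y(\tau_r=\tau)}{V(y,r)}.\label{w}
\end{gather}
Here $f$ is bounded with compact support, and $w^\wedge$ is defined only for $r>0$. We take the version of $K(\cdot,z)$ that is excessive for $P^r_t$ and zero off $D_r$.

\begin{theorem}[Law of the point of closest reach]\label{law}
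The functions $K$, $w^\vee$, $w^\wedge$ are well defined, and the last two are continuous. Moreover $K>0$ on $D\times\partial D$, and $w^\vee>0$ on $\partial D$ if $D$ is unbounded. For every $x\in D$, $t\ge0$ and $\Lambda\in\mathcal F_t$,
\begin{equation}\label{factor}
\p_x(\Lambda,\,t<\tg,\,Z\in\dd z,\,E^\bullet)=\E_x\big[K(X_t,z);\Lambda,\,t<\tau_{\phi(z)}\big]\,w^\bullet(z)\,\dd z
\end{equation}
on $\{0<\phi<r_0\}$. In particular, $\p_x(Z\in\dd z,E^\bullet)=K(x,z)w^\bullet(z)\,\dd z$.
\end{theorem}

An initial law $\pi$ is \emph{admissible} if it has a bounded density with compact support in $D$. We also admit every point mass in $D$ when the transition densities $p_t$ satisfy the following off-diagonal bound.
\begin{itemize}
\item[{\bf (B)}] For each $\eta>0$ there is a $C_\eta$ such that, for $|v|>\eta$, we have $p_t(v)\le C_\eta t$ for all $t>0$ and, if $D$ is unbounded, $\int_0^\infty p_t(v)\,\dd t\le C_\eta$.
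\end{itemize}
This holds for all unimodal processes in (I), by radial monotonicity. It also holds for strictly stable processes with a bounded spectral density, for which $p_1(v)\le C(1+|v|)^{-d-\alpha}$; see \cite{Wat}.

For a probability measure $\mu$ on $\partial D$, put
\begin{equation}\label{hproc}
H_\mu(x)=\int_{\partial D}K(x,y)\,\mu(\dd y),\qquad
\p^\mu_\pi(\Lambda,\,t<\tk)=\frac{\E_\pi[H_\mu(X_t);\Lambda,\,t<\tau]}{\pi(H_\mu)},\quad\Lambda\in\mathcal F_t.
\end{equation}

\begin{theorem}[L\'evy process conditioned to attract to the boundary]\label{main}
Let $\pi$ be admissible, and let $(A_\varepsilon)$ be a target with $\p_\pi(C^\bullet_\varepsilon)>0$ for small $\varepsilon$. Let $\mu_\varepsilon$ be the probability measure proportional to $\one_{A_\varepsilon}(z)w^\bullet(z)\,\dd z$. Then
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\p_\pi(\Lambda,\,t<\tg\mid C^\bullet_\varepsilon)
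\end{equation}
exists for all $t\ge0$ and $\Lambda\in\mathcal F_t$ if and only if $\mu_\varepsilon$ converges weakly. If $\mu_\varepsilon\to\mu$, then \eqref{limit} equals $\p^\mu_\pi(\Lambda,t<\tk)$, and the convergence is uniform in $\Lambda\in\mathcal F_t$.
\end{theorem}

In this case we say that \emph{the $\bullet$-conditioning converges, with measure $\mu$}.

\begin{remark}
Fix $r>0$. For small $\varepsilon$, the inequality $t<\tau_r$ implies $t<\tg$ on $C^\bullet_\varepsilon$. Hence, when the conditioning converges, \eqref{limit} also equals $\lim_{r\downarrow0}\lim_{\varepsilon\to0}\p_\pi(\Lambda,t<\tau_r\mid C_\varepsilon^\bullet)$. This is the limit computed in \cite{KPS}.
\end{remark}

\begin{proposition}[Continuous approach and hitting location]\label{hit}
Let $\pi$ be admissible. Under $\p^\mu_\pi$, almost surely $\tk<\infty$ and $X_{\tk-}$ exists and belongs to $\partial D$. Moreover,
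\[
\p_\pi^\mu(X_{\tk-}\in\dd y)=\frac{\pi(K(\cdot,y))}{\pi(H_\mu)}\,\mu(\dd y).
\]
\end{proposition}

Since $w^\vee$ is continuous and positive at $\partial D$, the next result follows at once from Theorem \ref{main}.

\begin{cor}\label{cor}
In the situation of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[(i)] If $A_\varepsilon$ shrinks to a point $y\in\partial D$, then either conditioning converges, with measure $\delta_y$.
\item[(ii)] The $\vee$-conditioning converges if and only if the uniform law on $A_\varepsilon$ has a weak limit $\mu_0$, and then $\mu\propto w^\vee\mu_0$. In particular it converges for every target \eqref{patch}, with $\mu\propto w^\vee\sigma|_\sS$.
\end{itemize}
\end{cor}

\section{Isotropic processes and stable processes}

The $\wedge$-conditioning is more delicate, because $w^\wedge$ usually explodes at $\partial D$. In this section we work in the $C^{1,1}$ setting, with the target \eqref{patch} and an admissible initial law.

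\begin{theorem}[Isotropic processes]\label{iso}
Assume {\rm(I)} and $\Pi\ne0$. The $\wedge$-conditioning converges for every Borel set $\sS\subseteq\partial D$ with $\sigma(\sS)>0$. Its measure is $\mu=\sigma|_\sS/\sigma(\sS)$, except possibly when $X$ has a Gaussian part and $\int(1\wedge|u|)\,\Pi(\dd u)<\infty$. In that case $w^\wedge$ extends continuously to $\partial D$, with positive values, and $\mu\propto w^\wedge\sigma|_\sS$.
\end{theorem}

For the isotropic stable process on either side of the unit sphere, the Green function of \cite{BGRay} shows that $K(x,y)$ is a constant multiple of $||x|^2-1|^{\alpha/2}|x-y|^{-d}$. Thus Corollary \ref{cor} and Theorem \ref{iso} contain Theorem 1 of \cite{KPS}, with the function \eqref{HS}. On the sphere, $w^\bullet$ is radial under (I). So if $\sS$ is replaced in \eqref{patch} by sets $\sS_\varepsilon$, such as the $\varepsilon$-neighbourhoods of a null set, either conditioning converges exactly when normalised surface measure on $\sS_\varepsilon$ does.

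\smallskip

Call a strictly $\alpha$-stable process, $\alpha\in(0,2)$, \emph{two-sided} if each projection $\ip{X}{\theta}$ has jumps of both signs. The function $\rho(\theta)=\p(\ip{X_1}{\theta}<0)$ is then continuous, with $0<\rho<1$ and $\alpha\rho<1$, and (A) holds. Put $\varrho(y)=\rho(n(y))$ for $y\in\partial D$.

\begin{theorem}[Stable processes]\label{stable}
Let $X$ be strictly $\alpha$-stable and two-sided. There is a continuous function $\ell>0$ on $\mathbb S^{d-1}$ such that, uniformly in $y\in\partial D$,
\begin{equation}\label{wstable}
w^\wedge(y+rn(y))\sim\ell(n(y))\,r^{-\alpha\varrho(y)},\qquad r\downarrow0.
\end{equation}
The $\wedge$-conditioning converges if and only if the probability measures proportional to $\varepsilon^{-\alpha\varrho}\sigma|_\sS$ converge weakly. Its measure is then carried by $\{\varrho=\operatorname{ess\,sup}_\sS\varrho\}$. Furthermore:
\begin{itemize}
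\item[(i)] If $X$ is symmetric, it converges for every $\sS$ with $\sigma(\sS)>0$, and $\mu\propto\Psi(n(\cdot))^{1/2}\sigma|_\sS$.
\item[(ii)] If $X$ is not symmetric, then for every $D$ there is a closed $\sS\subseteq\partial D$ with $\sigma(\sS)>0$ for which it does not converge.
\end{itemize}
\end{theorem}

For example, add a drift $a\ne0$ to the isotropic Cauchy process, and let $\sS$ be the whole unit sphere. For the ball, $\varrho(y)=\frac12+\frac1\pi\arctan\ip{a}{y}$. However small the drift, the process conditioned from the inside therefore ends at the single point $a/|a|$. Conditioned from the outside, its terminal point has a positive density on the sphere.

\section{Wiener--Hopf factors and curved boundaries}

In this section $Y=\ip{X}{\theta}$, and the index $\theta$ is often suppressed. Constants $C,c$ may change from line to line, but never depend on $\theta$, $s$ or $\lambda$. All statements also apply to $-X$.

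\subsection{Preliminaries}

Each $X_t$, $t>0$, has a density; under (I) this is Zabczyk's theorem \cite{Zab}. Hence \eqref{pos} holds under (I) too. Let
\[
\Phi(R)=1+\sup_{|\xi|\le1/R}|\Psi(\xi)|,\qquad \chi_R=\inf\{t:|X_t-X_0|\ge R\}.
\]
As $|\Psi|^{1/2}$ is subadditive, $\Phi(R/A)\le4A^2\Phi(R)$ for $A\ge1$. Dynkin's formula for a bump function of width $R$ gives Pruitt's bound \cite{Pruitt}: for every stopping time $T$, possibly randomised,
\begin{equation}\label{pruitt}
\p(\chi_R\le T)\le C\Phi(R)\,\E[T\wedge\chi_R].
\end{equation}
Under (I), averaging over spheres gives, with $a$ the Gaussian coefficient,
\begin{equation}\label{psi}
\Psi(\xi)\asymp a|\xi|^2+\int(1\wedge|\xi|^2|u|^2)\,\Pi(\dd u).
\end{equation}
In particular $\Psi(\xi)\ge cR^2|\xi|^2\Phi(R)$ for $|\xi|\le1/R$ and $R\le1$.

Esseen's inequality \cite{Esseen} says that a probability measure on $\R^k$ with characteristic function $\varphi$ gives mass at most $CR^k\int_{|\xi|\le1/R}|\varphi(\xi)|\,\dd\xi$ to any ball of radius $2R$. Put $\nu_s=\Phi(s)$ under (I) and $\nu_s=s^{-\la}$ under (A). Since $\la\le2$, we obtain
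\begin{equation}\label{conc}
\p(|Y_t|\le s)\le C(\nu_st)^{-1/2},\qquad s,t\le1.
\end{equation}
For every $L>0$ we also have
\begin{equation}\label{thin}
\lim_{t\to0}\p(|Y_t|\le L|X_t|^{1+\beta})=0.
\end{equation}
Under (I), this holds because the direction of $X_t$ is uniform and independent of $|X_t|$. Under (A), choose $\zeta$ with $\zeta\ua<1<\zeta(1+\beta)\la$. Then use \eqref{pruitt} for $\p(|X_t|>t^\zeta)$ and \eqref{conc} for $\p(|Y_t|\le Lt^{\zeta(1+\beta)})$.

\begin{lemma}\label{paths}
Let $x\in D$, $r\in[0,2r_0]$ and $t>0$. The first two statements hold $\p_x$-almost surely.
\begin{itemize}
\item[(a)] We have $\tau_{r'}\to\tau_r$ as $r'\to r$. The infimum of $\phi(X)$ over $[0,t]$, over $[0,\infty)$ and, if $r>0$, over $[0,\tau)$ differs from $r$.
\item[(b)] If the infimum of $\phi(X)$ over $[0,\tau)$, or over $[0,\ee_\lambda]$, lies in $(0,r_0)$, then it is attained or approached at only one time. This time is interior to the interval, and $X$ is continuous there.
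\item[(c)] An excessive function for $P_t^0$ which is not identically zero is positive throughout $D$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{pos}, \eqref{taylor}, \eqref{thin} and Blumenthal's law, each $z$ with $|\phi(z)|\le3r_0$ is regular for $\{\phi<\phi(z)\}$. Thus $\phi(X)$ takes values below $r$ immediately after $\tau_r$. By quasi-left-continuity, $\phi(X_{u-})=r$ at a time $u\le\tau_r$ forces $\phi(X_u)=r$. Also $\p_x(\phi(X_t)=r)=0$, and $|X_u|\to\infty$ on $\{\tau=\infty\}$. These facts give (a).

For (b), uniqueness follows from (a) and the Markov property at rational times. Regularity prevents the infimum from being the value of $\phi(X)$ at time $0$ or at a jump time. By time reversal and regularity for $-X$, it is not the left limit at a jump time or at $\ee_\lambda$, for almost every $x$. The Markov property at small times extends this to every $x$. Note that $\tau$, if finite, is a jump time when the infimum over $[0,\tau)$ is positive.

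For (c), such a function $h$ is lower semicontinuous, because $P_t^0$ is strong Feller. Suppose it has a zero. As $D$ is connected, some open ball $B\subseteq\{h>0\}$ has a zero $x\in D$ on its boundary. By \eqref{pos} and \eqref{thin}, $\p_x(X_t\in B,t<\tau)>0$ for small $t$. This contradicts $h(x)\ge P^0_th(x)$.
\end{proof}

\subsection{The half-space}

For $\lambda\ge1$ let $I_\lambda=-\inf_{t\le\ee_\lambda}Y_t$ and $V^\lambda(s)=\p(I_\lambda<s)$. The function $V=V^1=V_\theta$ is a multiple of a renewal function, so it is increasing and subadditive \cite[Chapters III and VI]{Bertoin}. Put
\[
\kappa(\lambda)=\kappa_\theta(\lambda)=\exp\int_0^\infty({\rm e}^{-t}-{\rm e}^{-\lambda t})\,\p(Y_t<0)\frac{\dd t}{t}.
\]
This is continuous in $\theta$. Frullani's integral and \eqref{pos} give
\begin{equation}\label{kappa}
\kappa_\theta(\lambda)\kappa_{-\theta}(\lambda)=\lambda,\qquad c(\nu/\lambda)^p\le\frac{\kappa(\nu)}{\kappa(\lambda)}\le\frac\nu\lambda,\quad 1\le\lambda\le\nu.
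\end{equation}
In particular $\kappa(\lambda)/\lambda\le C\lambda^{-p}$.

Let $W_\lambda^-$ be the position of $X$ when $Y$ attains its minimum over $[0,\ee_\lambda]$, and let $W_\lambda=X_{\ee_\lambda}-W_\lambda^-$. Let $\mathcal N_\lambda$ be a Poisson process of points $(t,x)$ with intensity $t^{-1}{\rm e}^{-\lambda t}\dd t\,\p(X_t\in\dd x)$. We use the Wiener--Hopf factorisation in the vector form
\begin{equation}\label{WH}
(W^-_\lambda,W_\lambda)\overset{\rm law}{=}\Big(\sum_{\mathcal N_\lambda}x\one_{\{\ip{x}{\theta}<0\}},\ \sum_{\mathcal N_\lambda}x\one_{\{\ip{x}{\theta}>0\}}\Big).
\end{equation}
The sums converge absolutely, since $\E[1\wedge|X_t|]\le C\sqrt t$. For the walk $(X_{kh},k\le\ee_\lambda/h)$, with intensity $k^{-1}{\rm e}^{-\lambda kh}\p(X_{kh}\in\dd x)$, this is the Spitzer--Baxter identity. Its proof in \cite[XVIII.3]{Feller} is unchanged when half-lines are replaced by half-spaces. Letting $h\to0$ gives \eqref{WH}, because the minimum of $Y$ is attained at a unique time, at which $X$ is continuous, as in Lemma \ref{paths}(b).

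Part (b) below follows the idea of Chaumont and Doney \cite{CD} that the path before the minimum disappears in the limit. Part (c) under (I) is known; see \cite{KMR,BGR}.

\begin{lemma}\label{flat}
Fix $\lambda\ge1$. The limits below are taken as $s\to0$ and are uniform in $\theta$.
\begin{itemize}
\item[(a)] $V^\lambda(s)\le\kappa(\lambda)V(s)$ for all $s$, and $V^\lambda(s)/V(s)\to\kappa(\lambda)$.
\item[(b)] The law of $y+W_\lambda$ has a density and is continuous in $(y,\theta)$ in total variation. In the same norm, $\p(X_{\ee_\lambda}\in\cdot\,,I_\lambda<s)/V(s)\to\kappa(\lambda)\p(W_\lambda\in\cdot\,)$.
\item[(c)] For $s\le1$ we have $V(s)\le C/\kappa(\nu_s)$. Under {\rm(I)}, $\kappa(\lambda)=\sqrt\lambda$ and $V(s)\asymp\Phi(s)^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\nu\ge\lambda$, write $\mathcal N_\lambda$ as the union of independent Poisson processes $\mathcal N_\nu$ and $\mathcal N'$. The event $E_0$ that $\mathcal N'$ has no point with $\ip{x}{\theta}<0$ has probability $\kappa(\lambda)/\kappa(\nu)$. The event $\{I_\lambda<s\}$ contains $E_0\cap\{I_\nu<s\}$. It forces $I_\nu<s$, and it forbids points of $\mathcal N'$ with $\ip{x}{\theta}\le-s$. Therefore
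\begin{equation}\label{sandwich}
\frac{V^\nu(s)}{\kappa(\nu)}\le\frac{V^\lambda(s)}{\kappa(\lambda)}\le{\rm e}^{\Delta(\nu,s)}\frac{V^\nu(s)}{\kappa(\nu)},\qquad
\Delta(\nu,s)=\int_0^\infty({\rm e}^{-t}-{\rm e}^{-\nu t})\,\p(|Y_t|<s)\frac{\dd t}t.
\end{equation}
As $X_t$ has a density, $\Delta(\nu,s)\to0$ uniformly in $\theta$. This proves (a). By \eqref{conc}, $\Delta(\nu_s,s)\le C$, which gives the upper bound in (c). For the lower bound, \eqref{pruitt} gives $V^\nu(s)\ge1/2$ when $\nu$ is a large multiple of $\Phi(s)$.

We turn to (b). By \eqref{pos}, with probability tending to one as $\eta\to0$, uniformly in $\theta$, the sum defining $W_\lambda$ includes a point with $t>\eta$. The spatial intensities of such points form a compact family in $L^1(\R^d)$ as $\theta$ varies. Hence $W_\lambda$ has a density, and small translations change its law little in total variation, uniformly in $\theta$. The sum is almost surely continuous at each given $\theta$. Mollifying now gives the first assertion.

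Given $I_\lambda<s$, the event $E_0$ has probability at least ${\rm e}^{-\Delta(\nu,s)}$, and $W^-_\lambda=W^-_\nu$ on $E_0$. The event $\{I_\nu<s\}$ is decreasing in $\mathcal N_\nu$, so it is negatively correlated with increasing events (Harris' inequality, \cite[Theorem 20.4]{LP}). Thus
\[
\p(|W^-_\lambda|>\eta\mid I_\lambda<s)\le\Delta(\nu,s)+\p\Big(\sum_{\mathcal N_\nu}|x|>\eta\Big).
\]
The right-hand side vanishes as $s\to0$ and then $\nu\to\infty$. Since $W_\lambda$ is independent of $W_\lambda^-$, the second assertion follows from the first and (a).
\end{proof}

\subsection{Bending the boundary}

Fix any $L>0$, and write $b(R)=LR^{1+\beta}$ and $b(v)=b(|v|)$. For $s>0$ and $X$ issued from the origin, let
\[
T^\pm=\inf\{t:s+Y_t\le\mp b(X_t)\},\qquad q(\lambda)=\p(T^+>\ee_\lambda)=\lambda\E[T^+\wedge\ee_\lambda].
\]
For dyadic $R=2^{-k}$, let $T_R$ be the entrance time of
\[
\Gamma_R=\{v:R/2\le|v|\le R,\ |s+\ip{v}{\theta}|\le b(v)\}.
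\]

\begin{lemma}\label{cusp}
There are $C,\gamma,R_1>0$ and a function $\delta(\lambda)\to0$, $\lambda\to\infty$, such that for all $\theta$, $s>0$, $\lambda\ge1$ and dyadic $R\le R_1$,
\begin{align}
q(\lambda)&\le C\kappa(\lambda)V(s),\label{c1}\\
\p(T_R\le T^+\wedge\ee_1)\,V(b(R))&\le CR^\gamma V(s),\label{c2}\\
\p(T^-\le\ee_\lambda<T^+)&\le\delta(\lambda)\kappa(\lambda)V(s),\label{c3}\\
\p(T^-\le\ee_\lambda,\ \ee_\lambda+\ee_1<T^+)&\le\delta(\lambda)V(s).\label{c4}
\end{align}
In \eqref{c4} the two exponential times are independent.
\end{lemma}

\begin{proof}
Applying \eqref{pruitt} at $T^+\wedge\ee_{\Phi(R)}$ gives
\begin{equation}\label{reach}
\p(T_R\le T^+)\le\p(\chi_{R/12}\le T^+)\le Cq(\Phi(R)).
\end{equation}
We claim that, for small $R$,
\begin{equation}\label{star}
\p(T_R\le T^+\wedge\ee_1)\,V(b(R))\le CR^\gamma\frac{q(\Phi(R))}{\kappa(\Phi(R))}.
\end{equation}
Under (A) this follows from \eqref{reach}, Lemma \ref{flat}(c) and \eqref{kappa}, with $\gamma=p((1+\beta)\la-\ua)$. Under (I) it is proved in the Appendix.

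Let $R_0$ be small and dyadic, and put $N=\sup_{\lambda\ge\Phi(R_0)}q(\lambda)/\kappa(\lambda)\le1$. On the event $\{T^-\le\ee_\lambda<T^+\}$, either $\chi_{R_0}\le T^+\wedge\ee_\lambda$, or the path stays in $B(0,R_0)$ and there is a largest dyadic $R\le R_0$ with $T_R\le\ee_\lambda$. In the second case $s+Y>-b(R)$ throughout $[0,\ee_\lambda]$, while $s+Y_{T_R}\le b(R)$. So $Y$ does not fall by $2b(R)$ between $T_R$ and $\ee_\lambda$. Given the past at $T_R$, this has probability $V^\lambda(2b(R))\le2\kappa(\lambda)V(b(R))$. Summing over $R$, and using \eqref{pruitt} and \eqref{star}, we find $C_1\ge1$, independent of $R_0$, with
\begin{equation}\label{loop}
\p(T^-\le\ee_\lambda<T^+)\le C_1\Phi(R_0)\frac{q(\lambda)}\lambda+C_1R_0^\gamma\kappa(\lambda)N.
\end{equation}
Also $\p(T^->\ee_\lambda)\le V^\lambda(s)\le\kappa(\lambda)V(s)$. Hence
\[
q(\lambda)/\kappa(\lambda)\le2V(s)+2C_1R_0^\gamma N,\qquad\lambda\ge2C_1\Phi(R_0).
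\]
Since $q$ increases and $\kappa(2C_1\lambda)\le2C_1\kappa(\lambda)$, it follows that $N\le4C_1V(s)+4C_1^2R_0^\gamma N$. Fixing $R_0$ small gives $N\le8C_1V(s)$. This proves \eqref{c1}, the range $\lambda\le\Phi(R_0)$ following by monotonicity. Now \eqref{star} gives \eqref{c2}. For arbitrary small $R_0$, the right-hand side of \eqref{loop} is at most $C(\Phi(R_0)/\lambda+R_0^\gamma)\kappa(\lambda)V(s)$, which gives \eqref{c3}.

For \eqref{c4}, use the same two cases, and note that $b(x+v)\le2b(x)+2b(v)$. Between $T_R$ and $T^+$, the increments $X'$ after $T_R$ therefore satisfy $3b(R)+\ip{X'}{\theta}>-2b(X')$. By \eqref{c1} with $2L$ in place of $L$, this lasts for time $\ee_1$ with probability at most $CV(b(R))$. By \eqref{pruitt}, \eqref{c1} and \eqref{c2}, the left-hand side of \eqref{c4} is at most $C(\Phi(R_0)\lambda^{-p}+R_0^\gamma)V(s)$.
\end{proof}

Consider an open set $O$ with
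\begin{equation}\label{between}
\{v:s+\ip{v}{\theta}>b(v)\}\subseteq O\subseteq\{v:s+\ip{v}{\theta}>-b(v)\}.
\end{equation}
Its exit time $\tau_O$ lies in $[T^-,T^+]$. Let $u(v)=\E_v[g(X_{\ee_1});\ee_1<\tau_O]$, where $|g|\le1$. By the resolvent equation, $u(0)$ differs from $\E[u(X_{\ee_\lambda});\ee_\lambda<\tau_O]$ by at most $2q(\lambda)/\lambda$. Replacing $\{\ee_\lambda<\tau_O\}$ by $\{I_\lambda<s\}$ costs at most the left-hand side of \eqref{c4}. After enlarging $\delta$, Lemma \ref{flat}(b) yields
\begin{equation}\label{key}
\left|\frac{u(0)}{V(s)}-\kappa(\lambda)\E[u(W_\lambda)]\right|\le\delta(\lambda)+o(1),\qquad s\to0.
\end{equation}
For fixed $\lambda$, the term $o(1)$ is uniform in $\theta$, $O$ and $g$.

By a \emph{joint limit at} $z\in\mathcal C$ we mean a limit as $y\to z$ and $r\to\phi(z)$ with $0\le r<\phi(y)$. Where joint limits exist, they are continuous and locally uniform in $z$.

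\begin{lemma}\label{limits}
For each $z\in\mathcal C$, the measure $U_r(y,\cdot)/V(y,r)$ has a joint limit $m_z$ in total variation. This limit is finite, non-zero, absolutely continuous and carried by $D_{\phi(z)}$. The ratio $\p_y(\tau_r>\ee_\lambda)/V(y,r)$ has a joint limit $a_\lambda(z)$, and
\begin{equation}\label{alam}
|a_\lambda(z)/\kappa_{n(z)}(\lambda)-1|\le\delta(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{taylor}, $O=D_r-y$ satisfies \eqref{between} with $\theta=n(y)$ and $s=(\phi(y)-r)/|\nabla\phi(y)|$. By \eqref{key}, $U_r(y,\cdot)/V(y,r)$ is within $\delta(\lambda)+o(1)$ of $\kappa_{n(y)}(\lambda)\E[U_r(y+W_\lambda,\cdot)]$. The latter measure is continuous in $(y,r)$ in total variation, by Lemmas \ref{paths}(a) and \ref{flat}(b). As $\lambda$ is arbitrary, the joint limit exists. Taking $r=\phi(z)$ shows that it is absolutely continuous and carried by $D_{\phi(z)}$.

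Suppose that the functions $g_r$ are uniformly bounded for $r$ near $\phi(z)$, and converge pointwise on $D_{\phi(z)}$ to $g_{\phi(z)}$ as $r\to\phi(z)$. It follows that
\begin{equation}\label{family}
U_rg_r(y)/V(y,r)\ \text{ has the joint limit }\ m_z(g_{\phi(z)}).
\end{equation}
This applies to $u_r^\lambda=\p_\cdot(\tau_r>\ee_\lambda)$, because $u^\lambda_r=U_r(\lambda-(\lambda-1)u_r^\lambda)$. Finally, \eqref{c3} and Lemma \ref{flat}(a) give \eqref{alam}. Hence $a_\lambda(z)>0$ for large $\lambda$, and so $m_z\ne0$.
\end{proof}

\section{Proof of Theorem \ref{law}}

\noindent{\bf The factors.} Let $u_r^\vee$ and $u_r^\wedge$ be the numerators in \eqref{w}, set to zero off $D_r$. Let $J(v)=\Pi(D^c-v)$, which is bounded on $D_r$ for $r>0$. The Markov property at $\ee_1$ and the compensation formula give
\begin{equation}\label{res}
u_r^\vee=U_ru_r^\vee,\qquad u_r^\wedge=U_r(u_r^\wedge+J),\qquad \hat G_rf=\hat U_r(f+\hat G_rf).
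\end{equation}
Here $\hat G_0f$ is bounded, because $D$ is bounded or $X$ is transient. By Lemma \ref{paths}(a) and \eqref{family}, the limits in \eqref{K} and \eqref{w} exist as joint limits. With $r=\phi(z)$, they are
\begin{equation}\label{formulas}
w^\vee(z)=m_z(u_r^\vee),\quad w^\wedge(z)=m_z(u^\wedge_r+J),\quad\int f(x)K(x,z)\,\dd x=\hat m_z(f+\hat G_rf).
\end{equation}
The last formula extends to all $f\ge0$. It defines a non-zero element $K(\cdot,z)$ of $L^1_{\rm loc}$. This element is continuous in $z$, because $\hat m_z$ is, and because $|\hat G_{r'}f-\hat G_rf|\le|\hat G_{r'}\one_F-\hat G_r\one_F|$ when $|f|\le\one_F$.

Choose a jointly measurable version $K_0$. From $\hat G_r\hat P^r_tf\le\hat G_rf$ and duality, $P_t^rK_0\le K_0$ almost everywhere. As $P^r_t(x,\cdot)$ has a density, $P^r_tK_0$ increases everywhere as $t\downarrow0$. Its limit $K$ is excessive, and equals $K_0$ almost everywhere by Fatou's lemma. Lemma \ref{paths}(c) gives $K>0$ on $D\times\partial D$. For unbounded $D$, transience and the same lemma give $u^\vee_0>0$ in $D$, and hence $w^\vee>0$ on $\partial D$.

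\medskip

\noindent{\bf The factorisation.} We cut out a short piece of path around the minimum. Its contribution need not be computed, because the same piece appears for the minimum over $[0,\ee_\lambda]$, where the answer is known as $\lambda\to\infty$.

Let $f\ge0$ be bounded with compact support in $D$, and write $\E_f=\int f(x)\E_x\,\dd x$. Let $h\ge0$ be continuous with compact support in $\{0<\phi<r_0\}$. Let $Z_\lambda$ be the position at the minimum of $\phi(X)$ over $[0,\ee_\lambda]$. For $\nu,\eta>0$ put
\[
M(\dd y,\dd z,\dd y')=\nu\,\dd y\,\p_y(Z_\nu\in\dd z,\ X_{\ee_\nu}\in\dd y',\ \ee_\nu<\eta\wedge\chi_\eta).
\]
Mark the time axis with an independent Poisson process of rate $\nu$. Let $\mathcal E$ be the event that $\tg$ lies between consecutive marks $t_1<t_2<\tau$, with $t_2-t_1<\eta$ and $|X_t-X_{t_1}|<\eta$ on $[t_1,t_2]$. Sum over $t_1$ by Mecke's formula, and reverse the path before $t_1$, using duality with respect to Lebesgue measure \cite[II.1]{Bertoin}. The pieces before $t_1$ and after $t_2$ must stay above the level $r=\phi(z)$ of the middle piece. Hence
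\begin{equation}\label{cut1}
\E_f[h(Z);E^\bullet,\mathcal E]=\int h(z)\,\hat G_rf(y)\,u_r^\bullet(y')\,M(\dd y,\dd z,\dd y').
\end{equation}
Define $\mathcal E'$ in the same way for the minimum over $[0,\ee_\lambda]$. For any $h'$ of the same type as $h$, the same computation gives, up to a factor in $[{\rm e}^{-\lambda\eta},1]$,
\begin{equation}\label{cut2}
\int\E_x[h'(Z_\lambda);\mathcal E']\,\dd x=\int h'(z)\,\lambda^{-1}\hat u_r^\lambda(y)\,u^\lambda_r(y')\,M(\dd y,\dd z,\dd y').
\end{equation}
Fix $\lambda$ large. Under $M$, both $y$ and $y'$ are within $2\eta$ of $z$. As $\eta\to0$, the joint limits give
\[
\frac{\lambda\,\hat G_rf(y)\,u_r^\bullet(y')}{\hat u_r^\lambda(y)\,u_r^\lambda(y')}\longrightarrow
F_\lambda(z):=\frac{\lambda\,w^\bullet(z)}{\hat a_\lambda(z)a_\lambda(z)}\int f(x)K(x,z)\,\dd x,
\]
uniformly on the support of $h$. By Lemma \ref{paths}(b), the restrictions to $\mathcal E$ and $\mathcal E'$ disappear as $\nu\to\infty$. Also $\int\E_x[h(Z_\lambda)]\,\dd x<\infty$, since a bounded neighbourhood of $\{X_t:t\le\ee_1\}$ has finite mean volume. Compare \eqref{cut1} with \eqref{cut2} for $h'=hF_\lambda$, using $h'=h$ to bound the error. Letting $\nu\to\infty$ and then $\eta\to0$, we obtain
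\[
\E_f[h(Z);E^\bullet]=\int\E_x[(hF_\lambda)(Z_\lambda)]\,\dd x.
\]
Now let $\lambda\to\infty$. By \eqref{kappa} and \eqref{alam}, $\hat a_\lambda a_\lambda/\lambda\to1$ uniformly. For fixed $h'$, dominated convergence gives
\[
\left|\int\E_x[h'(Z_\lambda)]\,\dd x-\int h'(x)\,\dd x\right|\le\E\int\sup_{t\le\ee_1/\lambda}|h'(x+X_t)-h'(x)|\,\dd x\longrightarrow0.
\]
Therefore $\p_x(Z\in\dd z,E^\bullet)=K(x,z)w^\bullet(z)\,\dd z$ for almost every $x$.

For $t>0$, the event $\{t<\tg\}$ says that $t<\tau$ and that the minimum after time $t$ is below the minimum before it. Since $X_t$ has a density, the Markov property gives \eqref{factor} for every $x$. The case $t=0$ follows by monotone convergence, as $\tg>0$ and $K(\cdot,z)$ is excessive.\hfill$\square$

\section{Proof of Proposition \ref{hit} and Theorem \ref{main}}

For $z\in\mathcal C$, put $M_t^z=K(X_t,z)\one_{\{t<\tau_{\phi(z)}\}}$. When $0<K(x,z)<\infty$, let $\p_x^z$ be the associated Doob transform \cite[Chapter 11]{CW}, so that $\p_x^z(\Lambda,t<\tk)=\E_x[M_t^z;\Lambda]/K(x,z)$.

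\begin{lemma}\label{end}
If $0<K(x,z)<\infty$, then $\p_x^z(\tk<\infty,\ X_{\tk-}=z)=1$.
\end{lemma}

\begin{proof}
Let $r=\phi(z)$, let $f\ge0$ be bounded with compact support, and put $\mathbb Q=\int f(x)K(x,z)\p_x^z\,\dd x$. By \eqref{formulas} and bounded convergence,
\[
\mathbb Q(\tk>t)=\hat m_z(\hat P_t^rf+\hat G_r\hat P_t^rf)\longrightarrow0,\qquad t\to\infty.
\]
Let ${\rm rev}_u$ be the path $(X_{(u-t)-},t<u)$, with lifetime $u$. For $y\in D_r$ define
\[
\mathbb Q_y(\cdot)=\frac1{\hat V(y,r)}\,\hat\E_y\int_0^{\tau_r}f(X_u)\one_{\{{\rm rev}_u\in\,\cdot\,\}}\,\dd u.
\]
For $\Lambda\in\mathcal F_t$, let $f_\Lambda(v)=\hat\E_v[f(X_t);t<\tau_r,{\rm rev}_t\in\Lambda]\le\hat P^r_tf(v)$. By the Markov property, Lemma \ref{limits} and duality,
\[
\mathbb Q_y(\Lambda,t<\tk)=\frac{\hat G_rf_\Lambda(y)}{\hat V(y,r)}\longrightarrow\int f_\Lambda(v)K(v,z)\,\dd v=\mathbb Q(\Lambda,t<\tk),\qquad y\to z.
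\]
So $\mathbb Q_y\to\mathbb Q$ on every event that depends on finitely many coordinates of the killed path. Let $B_t$ be the event that $|X_u-z|>2\eta$ for some rational $u\in[\tk-t,\tk)$. It is an increasing union of such events. By \eqref{pruitt} and \eqref{c1} with $\lambda=1/t\ge1$,
\[
\mathbb Q(B_t)\le\liminf_{y\to z}\mathbb Q_y(B_t)\le\|\hat G_rf\|_\infty\limsup_{y\to z}\frac{\hat\p_y(\chi_\eta\le t\wedge\tau_r)}{\hat V(y,r)}\le C\Phi(\eta)t^p.
\]
Letting $t\to0$ proves the claim for almost every $x$. The Markov property at small times extends it to every $x$.
\end{proof}

\begin{lemma}\label{L1}
Let $\pi$ be admissible. There is an $r_1>0$ such that, for every $t\ge0$, the map $z\mapsto M_t^z$ is continuous from $\{0\le\phi\le r_1\}$ to $L^1(\p_\pi)$.
\end{lemma}

\begin{proof}
Suppose first that $\pi$ has density $f$. The map is continuous in probability, by the $L^1_{\rm loc}$ continuity of $K$ and Lemma \ref{paths}(a). Its mean $\hat m_z(\hat P^r_tf+\hat G_r\hat P_t^rf)$, with $r=\phi(z)$, is continuous too. Scheff\'e's lemma applies.

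Now assume (B). Then $\Pi$ has a bounded density on $\{|u|>\eta\}$. Also $\hat G_0(v,\cdot)$ has a density bounded outside $B(v,\eta)$, uniformly in $v$. For unbounded $D$ this is part of (B). For bounded $D$, split the time interval $[0,t]$ in half. One half must carry a displacement larger than $\eta/2$, so the killed density is at most $Ct\sup_x(\p_x+\hat\p_x)(\tau>t/2)$. This is integrable in $t$.

We claim that, uniformly in $z\in\mathcal C$,
\begin{equation}\label{bounded}
K(x,z)\le C_\eta,\qquad|x-z|>4\eta.
\end{equation}
Let $f\ge0$ vanish on $B(z,4\eta)$. Write $\hat G_0f(v)=g_1(v)+g_2(v)$, the contributions from outside and inside $B(v,\eta)$. Then $g_1\le C\|f\|_1$, $\|g_2\|_1\le C\|f\|_1$, and $g_2=0$ on $B(z,3\eta)$. Let $r=\phi(z)$, and let $y\in D_r$ be close to $z$. The strong Markov property, the compensation formula and \eqref{pruitt} give
\[
\hat G_rf(y)\le\hat\E_y[(g_1+g_2)(X_{\chi_\eta});\chi_\eta<\tau_r]\le C\|f\|_1\,\hat\E_y[\chi_\eta\wedge\tau_r].
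\]
The last expectation is at most $(1+\hat\E\chi_{2\eta})\hat\p_y(\tau_r>\ee_1)\le C\hat V(y,r)$, by \eqref{c1}. This proves \eqref{bounded} almost everywhere, and hence everywhere by lower semicontinuity.

Let $\pi=\delta_x$ and $r_1=r_0\wedge(\phi(x)/2)$, and take $10\eta$ smaller than the distance from $x$ to $\{\phi\le r_1\}$. For $t>0$, the function $p_t(\cdot-x)$ is bounded near $z$, and $K$ is bounded away from $z$. The continuity of $M^z_t$ then follows from the $L^1_{\rm loc}$ continuity of $K$ and Lemma \ref{paths}(a). It remains to treat $M_0^z=K(x,z)$. By Lemma \ref{end}, $\chi_\eta<\tk$ under $\p^z_x$, so
\[
K(x,z)=\E_x[K(X_t,z);t<\chi_\eta]+\E_x[K(X_{\chi_\eta},z);\chi_\eta\le t].
\]
This also holds when $K(x,z)=0$. The first term is continuous in $z$. By \eqref{bounded} and the compensation formula, the second is at most $C\p(\chi_\eta\le t)+Ct\int_{B(z,5\eta)}K(v,z)\,\dd v\le Ct$, uniformly in $z$. Let $t\to0$.
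\end{proof}

\noindent{\bf Proof of Proposition \ref{hit}.} By Lemma \ref{L1} and Theorem \ref{law}, $y\mapsto\pi(K(\cdot,y))$ is finite, continuous and positive on $\partial D$. So \eqref{hproc} makes sense, and
\[
\pi(H_\mu)\,\p^\mu_\pi=\iint K(x,y)\,\p_x^y\,\pi(\dd x)\mu(\dd y).
\]
Now apply Lemma \ref{end}.\hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} The function $\pi(K(\cdot,z))$ is bounded above and away from zero near $\partial D$. Hence $0<\int_{A_\varepsilon}w^\bullet<\infty$ for small $\varepsilon$, by Theorem \ref{law}. By \eqref{factor},
\[
\p_\pi(\Lambda,t<\tg\mid C_\varepsilon^\bullet)=\frac{\E_\pi\big[\int M_t^z\,\mu_\varepsilon(\dd z);\Lambda\big]}{\E_\pi\big[\int M_0^z\,\mu_\varepsilon(\dd z)\big]}.
\]
Suppose that $\mu_\varepsilon\to\mu$ along a sequence. Then $\mu$ is carried by $\partial D$. Since $z\mapsto M_t^z$ is continuous on a compact set, $\int M_t^z\mu_\varepsilon(\dd z)\to H_\mu(X_t)\one_{\{t<\tau\}}$ in $L^1(\p_\pi)$. So the conditioned probabilities converge along that sequence to $\p_\pi^\mu(\Lambda,t<\tk)$, uniformly in $\Lambda$.

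Conversely, suppose that the limits \eqref{limit} exist. The family $(\mu_\varepsilon)$ is tight, and all of its limit points $\mu$ give the same law $\p_\pi^\mu$. By Proposition \ref{hit} and the positivity of $\pi(K(\cdot,y))$, this law determines $\mu$. Hence $\mu_\varepsilon$ converges.\hfill$\square$

\section{Proof of Theorems \ref{iso} and \ref{stable}}

In the $C^{1,1}$ setting $n$ is constant along normals, and the coordinates $z=y+rn(y)$ satisfy $\dd z=(1+O(r))\,\sigma(\dd y)\,\dd r$. By Theorem \ref{main}, it is therefore enough to study the measures on $\sS$ proportional to
\begin{equation}\label{weights}
\Big(\int_0^\varepsilon w^\wedge(y+rn(y))\,\dd r\Big)\sigma(\dd y).
\end{equation}
We shall use the following elementary fact.
\begin{equation}\label{slab}
\begin{minipage}{0.8\textwidth}
A slab of width $b$ covers a fraction at most $C\sqrt{b/R}$ of any sphere of radius at least $R$.
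\end{minipage}
\end{equation}

\noindent{\bf Proof of Theorem \ref{iso}.} Here $V$ does not depend on $\theta$. By \eqref{WH}, it is also the distribution function of $\ip{W_1}{\theta}$. Let $z\in\mathcal C$ and $r=\phi(z)$. For $a>0$ put $g_a=\one_{\{r<\phi<r+a\}}$ and $F_z(a)=m_z(g_a)$.

\smallskip

\emph{Step 1: time spent in a layer.} We have
\begin{equation}\label{layer}
U_rg_a(v)\le CV(a)\,V\big((\phi(v)-r)\wedge a\big),\qquad v\in D_r.
\end{equation}
Indeed, \eqref{c1} gives $\p_v(\tau_r>\ee_\nu)\le C_0\sqrt\nu\,V(\phi(v)-r)$ for $\nu\ge1$. With $\nu=1$, this settles the case where $a$ is bounded away from zero. For small $a$, choose $\nu$ with $C_0\sqrt\nu\,V(a)=1/2$. Let $\Sigma=\sup U_rg_a\le1$. By the strong Markov property this supremum may be taken over $\{\phi\le r+a\}$. Splitting at $\ee_\nu$ gives
\[
U_rg_a(v)\le\p_v(\tau_r>\ee_\nu)(\nu^{-1}+\Sigma).
\]
Hence $\Sigma\le\nu^{-1}$, and \eqref{layer} follows. The same proof works in a half-space. In particular, $F_z\le CV$.

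\smallskip

\emph{Step 2: thin layers.} For $\eta\in(0,1/2)$ there is an $a_\eta>0$ such that
\begin{equation}\label{F}
V\Big(\frac a{1+\eta}\Big)-\eta V(a)\le F_z(a)\le V\Big(\frac a{1-\eta}\Big)+\eta V(a),\qquad a\le a_\eta,\ z\in\mathcal C.
\end{equation}
To see this, let $\theta=n(z)$ and $y=z+s\theta$, and use Lemma \ref{cusp} with $L/\eta$ in place of $L$. By \eqref{taylor}, before $T^-$ the ratio of the curved height $\phi(y+X_t)-r$ to the flat height $s+Y_t$ lies in $[1-\eta,1+\eta]$.

For either height, consider the mean time it spends in $(0,2a)$ after $T^-\wedge\chi_{R_0}$, before $\ee_1$ and before it first becomes non-positive. At time $T_R$ both heights are at most $2b(R)$. By \eqref{layer}, the mean time is at most
\[
CV(a)\sum_{R\le R_0}\p(T_R\le T^+\wedge\ee_1)V(b(R))+CV(a)^2\,\p(\chi_{R_0}\le T^+).
\]
By \eqref{c1}, \eqref{c2} and \eqref{reach}, this is at most $\big(C_\eta R_0^\gamma+C_{\eta,R_0}V(a)\big)V(a)V(s)$. Choose $R_0$ and then $a_\eta$ so that the bracket is at most $\eta$. For the flat height, Lemma \ref{flat}(b) gives $\p(s+Y_{\ee_1}<a,I_1<s)/V(s)\to V(a)$ for every $a$. Letting $s\to0$ proves \eqref{F}.

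\smallskip

\emph{Step 3: the weight.} Put $\overline\Pi(x)=\Pi(|u|\ge x)$, $J_0(x)=\Pi(\ip{u}{\theta}\le-x)$ and
\[
w_0(r)=\int_0^\infty J_0(r+a)\,V(\dd a).
\]
Let $x=\phi(v)\in(0,r_0]$. The sets $D^c-v$ and $\{u:\ip{u}{n(v)}\le-x\}$ both lie in $\{|u|\ge x\}$. By \eqref{taylor}, they differ only where $|\ip{u}{n(v)}+x|\le L|u|^2$. Isotropy and \eqref{slab} therefore give, for all $v\in D$ and $x>0$,
\begin{gather*}
|J(v)-J_0(\phi(v))|\le\eta\,\overline\Pi(\phi(v))+C_\eta,\qquad \overline\Pi(2x)\le CJ_0(x),\\
J_0((1-\eta)x)-J_0((1+\eta)x)\le C\sqrt\eta\;\overline\Pi(x/2).
\end{gather*}
By \eqref{formulas}, $w^\wedge(z)=m_z(J)+O(1)$. If $\psi$ decreases to zero, then $\int\psi\,\dd F_z=\int F_z\,(-\dd\psi)$, so bounds on $F_z$ pass to such integrals. Apply \eqref{F} with $\psi=J_0(r+\cdot)$; the range $a>a_\eta$ contributes at most $C_\eta$. The remaining errors are bounded using $F_z\le CV$ and $V(4a)\le4V(a)$. We obtain
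\begin{equation}\label{wiso}
|w^\wedge(z)-w_0(r)|\le C\sqrt\eta\int_0^\infty\overline\Pi\Big(\frac{r+a}2\Big)V(\dd a)+C_\eta\le C\sqrt\eta\,w_0(r/4)+C_\eta,
\end{equation}
with $C$ independent of $\eta$.

The function $w_0$ is integrable at zero. To check this, let $Q(x)=\int_{|u|\le x}|u|^2\Pi(\dd u)$. Lemma \ref{flat}(c) and \eqref{psi} give $V(x)\le Cx/\sqrt{Q(x)}$ for $x\le1$. Hence
\[
\int_0^1w_0(r)\,\dd r\le\int(1\wedge|u|)V(|u|)\,\Pi(\dd u)\le C+C\int_{(0,1]}\frac{\dd Q}{\sqrt Q}<\infty.
\]

\emph{Step 4: conclusion.} Suppose that $w_0(0+)=\infty$, so that $\varepsilon=o(\int_0^\varepsilon w_0)$. Integrate \eqref{wiso}, and let $\varepsilon\to0$ and then $\eta\to0$. The inner integral in \eqref{weights} is asymptotic to $\int_0^\varepsilon w_0$, uniformly in $y$. Thus $\mu=\sigma|_\sS/\sigma(\sS)$.

Suppose instead that $w_0(0+)<\infty$. Equivalently, $\int\overline\Pi\,\dd V=\int V(|u|)\,\Pi(\dd u)<\infty$. Since $J\le\overline\Pi(\phi-r)$ on $D_r$ and $F_z\le CV$, the function $J$ is uniformly integrable for the measures $m_z$. As $r\downarrow0$, $u_r^\wedge$ increases to $u_0^\vee+G_0J$, which is positive by Lemma \ref{paths}(c). By \eqref{formulas}, $w^\wedge$ has a continuous extension to $\partial D$, with positive values. Thus $\mu\propto w^\wedge\sigma|_\sS$.

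It remains to identify the second case. With a Gaussian part, $V(x)\asymp1\wedge x$, so it occurs exactly when $\int(1\wedge|u|)\Pi(\dd u)<\infty$. Without one it cannot occur. Indeed, subadditivity gives $1\wedge(|u|/R)\le2V(|u|)/V(R)$. Then \eqref{psi} would yield $\Phi(R)\le C/V(R)\le C\Phi(R)^{1/2}$ for all $R\le1$, contrary to (I).\hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{stable}.} Let $z\in\mathcal C$, $r=\phi(z)>0$ and $\theta=n(z)$. Here $\kappa(\lambda)=\lambda^{\rho(\theta)}$, and scaling gives $V(s)=V^{r^{-\alpha}}(rs)$. By Lemma \ref{flat}(a), $V(rs)/V(s)\to r^{\alpha\rho(\theta)}$ as $s\to0$. Put $\tilde u_z(v)=u_r^\wedge(z+rv)$. Then
\[
\lim_{s\to0}\tilde u_z(s\theta)/V(s)=r^{\alpha\rho(\theta)}w^\wedge(z).
\]
By scaling, $\tilde u_z$ is the probability of leaving $\tilde O=(D_r-z)/r$ and $(D-z)/r$ at the same time. As in \eqref{res}, it is the $1$-resolvent in $\tilde O$ of a function bounded by $1+\Pi(|u|\ge1)$. For $s\le1$, the set $\tilde O-s\theta$ satisfies \eqref{between}. So \eqref{key} and Lemma \ref{flat}(b) give
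\begin{equation}\label{blow}
\big|r^{\alpha\rho(\theta)}w^\wedge(z)-\kappa(\lambda)\E[\tilde u_z(W_\lambda)]\big|\le C\delta(\lambda).
\end{equation}
For $\ip{v}{\theta}>0$, let $u_\theta(v)$ be the probability that $\ip{v}{\theta}+Y$ first leaves $(0,\infty)$ by a jump below $-1$; put $u_\theta=0$ elsewhere. By \eqref{key} again, $\ell(\theta)=\lim_{s\to0}u_\theta(s\theta)/V(s)$ exists and is within $C\delta(\lambda)$ of $\kappa(\lambda)\E[u_\theta(W_\lambda)]$. The compensation formula and Lemma \ref{flat}(b) give $\ell(\theta)\ge\E[J_0(1+\ip{W_1}{\theta})]>0$, where $J_0(x)=\Pi(\ip{u}{\theta}\le-x)$.

Let $z\to y\in\partial D$. Then $\phi(z+rv)/r\to1+\ip{v}{n(y)}$ locally uniformly. A two-sided stable process on the line leaves $(0,\infty)$ in finite time, stays bounded away from $0$ until then, and has an overshoot without atoms \cite[Chapter VIII]{Bertoin}. Therefore $\tilde u_z\to u_{n(y)}$ off the hyperplane $n(y)^\perp$. By \eqref{blow} and Lemma \ref{flat}(b), $r^{\alpha\rho(n(z))}w^\wedge(z)\to\ell(n(y))$. Since $\partial D$ is compact, this limit is uniform and continuous in $y$. As $n$ maps $\partial D$ onto $\mathbb S^{d-1}$, the function $\ell$ is continuous. This proves \eqref{wstable}.

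The density in \eqref{weights} is thus uniformly asymptotic to
\[
\frac{\ell(n(y))}{1-\alpha\varrho(y)}\,\varepsilon^{1-\alpha\varrho(y)}.
\]
The first factor is continuous and positive, so it does not affect whether the normalised measures converge. This gives the criterion. Laplace's method gives the statement on the carrier of $\mu$.

If $X$ is symmetric, then $\rho\equiv1/2$, and $Y$ is $\Psi(\theta)^{1/\alpha}$ times a standard symmetric stable process. The value $u_\theta(s\theta)$ does not depend on this scale factor. On the other hand, $V_\theta(s)\sim\Psi(\theta)^{-1/2}V_*(s)$, where $V_*$ belongs to the standard process. Hence $\ell$ is proportional to $\Psi^{1/2}$, which proves (i).

\smallskip

If $X$ is not symmetric, then some projection is not symmetric, and so $\rho\not\equiv1/2$. As $\rho(-\theta)=1-\rho(\theta)$, the function $\rho$ is not constant. Fix a component $\Sigma$ of $\partial D$. It is a connected compact manifold without boundary, and $n(\Sigma)=\mathbb S^{d-1}$. Choose $\varrho_*$ strictly between the extreme values of $\varrho$ on $\Sigma$. The relative boundary of $\{\varrho<\varrho_*\}$ disconnects $\Sigma$, so it contains two distinct points $y_1,y_2$. At both of them $\varrho=\varrho_*$.

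We choose inductively closed caps $S_k\subseteq\Sigma\cap\{\varrho<\varrho_*\}$ of positive area and numbers $\varepsilon_k<1/k$. Write $\omega_k(\varepsilon)=\int_{S_k}\varepsilon^{-\alpha\varrho}\,\dd\sigma$. Take $S_k$ within $1/k$ of $y_1$ for odd $k$, and within $1/k$ of $y_2$ for even $k$. Make it so close to that point, and so small, that
\[
\min_{S_k}\varrho>\max_{S_j}\varrho\qquad\text{and}\qquad\omega_k(\varepsilon_j)\le2^{-k}\omega_j(\varepsilon_j),\qquad j<k.
\]
The first condition lets us pick $\varepsilon_k$ with $\omega_k(\varepsilon_k)\ge k\sum_{j<k}\omega_j(\varepsilon_k)$. The set $\sS=\{y_1,y_2\}\cup\bigcup_kS_k$ is closed and has positive area. At $\varepsilon=\varepsilon_k$, the proportion of $\varepsilon^{-\alpha\varrho}\sigma|_\sS$ outside $S_k$ is at most $1/k+2^{-k}$. Both $\delta_{y_1}$ and $\delta_{y_2}$ are therefore limit points, which proves (ii).\hfill$\square$

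\section{Concluding remarks}

Some restriction on the anisotropy is needed in Theorem \ref{law}. Let $d=2$, and let the horizontal and vertical coordinates be independent symmetric stable processes of indices $\ua$ and $\la$, with $\ua>2\la$. Let $y$ be the lowest point of the unit disc $D$ and $\theta=n(y)$. Parts (a) and (b) of Lemma \ref{flat} remain valid. Writing $W_\lambda=(W_\lambda',W_\lambda'')$, they give
\[
\limsup_{s\to0}\frac{\p_{y+s\theta}(\tau>\ee_1)}{V(s)}\le\lambda^{-1/2}+\lambda^{1/2}\E\big[V(W''_\lambda);(W'_\lambda)^2\le2W''_\lambda\big].
\]
By scaling, the last term is at most $C\E[(W''_1)^{\la/2};(W'_1)^2\le2\lambda^{2/\ua-1/\la}W_1'']$, which vanishes as $\lambda\to\infty$. So the limit \eqref{K} is zero along the normal at $y$. For $\beta=1$, the factor $1+\beta$ in (A) therefore cannot be increased.

We have not treated processes that violate \eqref{pos}, nor domains that are only Lipschitz. Without (B), Theorem \ref{law} still holds at every point of issue, but the convergence in Theorem \ref{main} has been proved only for initial laws with a density.

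\appendix
\section*{Appendix: Proof of \eqref{star} for isotropic processes}

Assume (I), and take $R$ so small that $b=b(R)\le R/8$. Let $\Gamma'$ be the open $b$-neighbourhood of $\Gamma_R$, let $\chi=\chi_{R/12}$, and let $\mathcal U$ be the law of $X_{\ee_1}$ under $\p$. By \eqref{pruitt}, $\E[\chi_b\wedge\ee_1]\ge c/\Phi(b)$. After $T_R$, the process spends at least this much discounted time in $\Gamma'$, on average. Since $\chi\le T_R$,
\[
\p(T_R\le T^+\wedge\ee_1)\le C\Phi(b)\,\E[\mathcal U(\Gamma'-X_\chi);\chi\le T^+].
\]
If $|x|\le R/4$, then $\Gamma'-x$ lies in a slab of width $4b$ and in $\{R/8\le|v|<2R\}$. By \eqref{slab}, every isotropic measure $\mathcal M$ satisfies
\[
\mathcal M(\Gamma'-x)\le C\sqrt{b/R}\;\mathcal M(B(0,2R)).
\]
If the jump at $\chi$ has size at most $R/6$, apply this with $\mathcal M=\mathcal U$ and $x=X_\chi$. For larger jumps, use the compensation formula on $[0,\chi\wedge T^+]$, and apply it with $\mathcal M=\Pi|_{\{|u|>R/6\}}*\mathcal U$. A jump larger than $R/6$ forces an exit from $B(0,R/12)$, so
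\[
\Pi(|u|>R/6)\,\E[\chi\wedge T^+]\le\p(\chi\le T^+).
\]
The two cases together give
\[
\E[\mathcal U(\Gamma'-X_\chi);\chi\le T^+]\le C\sqrt{b/R}\;\p(\chi\le T^+)\sup_x\mathcal U(B(x,2R)).
\]
The characteristic function of $\mathcal U$ is $1/(1+\Psi)$. By Esseen's inequality, \eqref{psi} and $d\ge2$,
\[
\sup_x\mathcal U(B(x,2R))\le C\int_0^1\frac{u\,\dd u}{1+cu^2\Phi(R)}\le\frac{C\log(2/R)}{\Phi(R)}.
\]
Combining these estimates with \eqref{reach}, we get
\[
\p(T_R\le T^+\wedge\ee_1)\le Cq(\Phi(R))\min\Big\{1,\ \frac{\Phi(b)}{\Phi(R)}R^{\beta/2}\log(2/R)\Big\}.
\]
Bound the minimum by the geometric mean of its two terms, and multiply by $V(b)\le C\Phi(b)^{-1/2}$. Since $\kappa(\Phi(R))=\Phi(R)^{1/2}$, this is \eqref{star} for any $\gamma<\beta/4$.\hfill$\square$

\end{document}
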